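\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A sharp Dvoretzky theorem for sparse vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $k\leq N\leq n/2$, every $n$-dimensional Banach space contains $N$ independent vectors whose $k$-sparse combinations are Euclidean up to a distortion of order
\[
1+\left(\frac{k\log(eN/k)}{\log(en/k)}\right)^{1/4}+\left(\frac{k}{\log(en/k)}\right)^{1/2},
\]
and this order is optimal in all three parameters. The case $N=k$ is the isomorphic Dvoretzky theorem of Milman and Schechtman. The same formula holds for a basis of the whole space, apart from a possible factor $(\log\log n)^2$ when $k=(\log n)^{2+o(1)}$. In particular, Fresen's problem on Euclidean grids has a negative answer: for $k\leq\log n$ the optimal distortion is of order $k^{1/4}$, and a basis orthonormal with respect to the John ellipsoid attains it.
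\end{abstract}

\section{Introduction}

The problem of finding one good Euclidean subspace in a general Banach space is well understood. Milman and Schechtman \cite{MS} extended Dvoretzky's theorem by showing that every space of dimension $n$ has a subspace of dimension $k$ whose distance to $\ell_2^k$ is at most
\begin{equation}\label{MS}
C\left(1+\sqrt{k/\log(en/k)}\right).
\end{equation}
This is optimal for $\ell_\infty^n$ \cite{CP,Gl}. In the almost-isometric range, Klartag and Moshe \cite{KM} recently obtained the conjectured polynomial dependence on the error.

Much less is known about many subspaces that are required to overlap in a prescribed way. Ka\v{s}in's theorem \cite{Ka} leads to a basis of $\ell_1^n$ in which all coordinate subspaces of dimension $0.99n$ are uniformly Euclidean. Fresen \cite{Fr} studied such grids in general spaces. He proved that in John's position a random orthonormal basis has distortion at most $C\sqrt{k}$ on $k$-sparse vectors. He then asked \cite[Problem 4]{Fr} whether some basis has bounded distortion on $\omega_n$-sparse vectors with $\omega_n\to\infty$, whether $\omega_n=c\log n$ is possible, and whether the basis can be orthonormal with respect to the John ellipsoid. This is a question about the restricted isometry property of Cand\`es and Tao \cite{CT} for an arbitrary target space. Other non-Euclidean versions of that property appear in \cite{AGR,FG}.

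In this paper we find the optimal distortion of such arrangements. It changes behavior at $k=\log^2n$. Below this threshold a grid has distortion $k^{1/4}$. Above it, all the coordinate subspaces can satisfy (\ref{MS}) at once, so that in the worst case an entire grid costs no more than a single subspace.

\section{Main results}

Let $X$ be a real Banach space of dimension $n$ and let $1\leq k\leq N\leq n$. Write $|\cdot|$ for the Euclidean norm and $\Sigma_k$ for the set of unit vectors in $\R^N$ with at most $k$ nonzero coordinates. The \emph{$k$-distortion} of a linear map $T:\R^N\to X$, or of the sequence $(Te_i)_1^N$, is
\[
\max_{a\in\Sigma_k}\|Ta\|\Big/\min_{a\in\Sigma_k}\|Ta\|.
\]
Let $D_X(N,k)$ be its infimum over all $T$. By perturbation, the infimum is unchanged if the vectors $Te_i$ are required to be linearly independent. Throughout the paper,
\[
\nu=\frac nk,\qquad L=\log\frac{en}{k},\qquad H=\log\frac{eN}{k},\qquad
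\Delta=1+\left(\frac{kH}{L}\right)^{1/4}+\left(\frac kL\right)^{1/2}.
\]

\subsection{Optimal arrangements}

\begin{theorem}\label{main}
There are universal constants $c,C>0$ with the following properties. If $1\leq k\leq N\leq n/2$, then every real Banach space $X$ of dimension $n$ satisfies
\[
D_X(N,k)\leq C\Delta.
\]
For all $1\leq k\leq N\leq n$ we have $D_{\ell_\infty^n}(N,k)\geq c\Delta$.
\end{theorem}

Taking $N=k$ gives (\ref{MS}). When $k\geq\log^2n$, the number $\Delta$ has the order (\ref{MS}) for every $N$. At the other extreme, bounded distortion can be guaranteed exactly when $k\log(eN/k)=O(\log n)$.

\subsection{Bases}

For $N=n$ the number $\Delta$ is of order $k^{1/4}+\sqrt{k/L}$. The lower bound in Theorem \ref{main} therefore answers Fresen's three questions in the negative. The next two theorems give the corresponding positive results.

\begin{theorem}\label{bases}
Let $0<\eta\leq1$, $n\geq3$ and $1\leq k\leq n$. If $k\leq(\log n)^{2-\eta}$ or $k\geq(\log n)^{2+\eta}$, then every real Banach space of dimension $n$ has a basis with $k$-distortion at most
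\[
C_\eta\left(k^{1/4}+\sqrt{\frac{k}{\log(en/k)}}\right),
\]
where $C_\eta$ depends only on $\eta$. For every $k$, the bound holds with $C(\log\log n)^2$ in place of $C_\eta$.
\end{theorem}

We do not know whether the factor $(\log\log n)^2$ can be removed near the threshold. By Theorem \ref{main} it is not needed for $\lfloor n/2\rfloor$ vectors.

\begin{theorem}\label{orth}
(a) Let $X=(\R^n,\|\cdot\|)$ have its unit ball in John's position and let $1\leq k\leq\log n$. Then some orthonormal basis has $k$-distortion at most $Ck^{1/4}$.

(b) If $\log^2n\leq k\leq n^{1/4}$, there is a space $X=(\R^n,\|\cdot\|)$ with its unit ball in John's position in which every orthonormal basis has $k$-distortion at least $c\sqrt k$.
\end{theorem}

In the range of (b), Fresen's bound is thus optimal for orthonormal bases, and the gain of $\sqrt{\log n}$ in Theorem \ref{bases} requires giving up orthogonality.

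\subsection{Related observations}

Fresen characterized nontrivial cotype by the existence of almost-isometric grids \cite[Theorem 7]{Fr}. Our results turn this into an isomorphic dichotomy.

\begin{corollary}\label{cotype}
For an infinite dimensional real Banach space $X$, let
\[
d_k(X)=\limsup_{n\to\infty}\ \sup\{D_E(n,k):E\subset X,\ \dim E=n\}.
\]
If $X$ has nontrivial cotype then $d_k(X)=1$ for all $k$. Otherwise $ck^{1/4}\leq d_k(X)\leq Ck^{1/4}$ for all $k$.
\end{corollary}

The exponent $1/4$ is the one produced by the norm $\max\{\|a\|_\infty,k^{-1/2}\|a\|_1\}$. Accordingly, our operators are sums of two parts. One part detects the largest coordinates of $a$. The other detects vectors whose mass is spread out. The division into compressible and incompressible vectors is familiar from random matrix theory \cite{RV}.

For the second part a Gaussian matrix can lose a factor $\sqrt L$. The main step, Proposition \ref{structure}, shows that when Gaussian matrices fail, the space contains many more than $k$ vectors that behave enough like the basis of $\ell_\infty$ for matrices with bounded entries to succeed. This is in the spirit of the Alon--Milman dichotomy \cite{AM} and its use by Schechtman \cite{Sc}, but the cubes supplied by that dichotomy are too small here. Our tool is the convex hull of the unit ball with a Euclidean ball, as in \cite{Fr}.

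\section{Background}

The letters $c,C,c_1,\ldots$ stand for positive universal constants, and $c,C$ may change at each occurrence. We write $(\eps_j)$ for independent random signs and $g$ for a standard Gaussian vector. The Rademacher average of $(z_j)$ is $\E\|\sum\eps_jz_j\|$. We use the contraction principle, the Kahane--Khinchin inequalities, concentration for the Gaussian and spherical measures, and standard subgaussian estimates without further comment; see \cite{LT,Ve2}.

The definition of $\Delta$ gives
\begin{equation}\label{Delta}
1\leq\Delta\leq3\sqrt k,\qquad k\leq\Delta^2L,\qquad kH\leq\Delta^4L.
\end{equation}
John's theorem gives $D_X(N,k)\leq\sqrt n$, which is of order $\Delta$ when $\nu$ is bounded. \emph{In all proofs of upper bounds we therefore assume that $\nu$ exceeds a sufficiently large constant}, which may depend on $\eta$ when the asserted bound does.

The set $\Sigma_k$ is a union of at most $e^{kH}$ spheres. For $\delta\leq1$, each subset of one of these spheres has a $\delta$-net with at most $(3/\delta)^k$ points. By a net of $\Sigma_k$ we mean a union of nets of the spheres. A seminorm that is bounded by $B$ on a $1/2$-net is bounded by $2B$ on $\Sigma_k$.

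We need five further results.

\medskip\noindent\emph{Dvoretzky--Rogers factorization} \cite{BS,Ve1}; see \cite[Section 3]{Fr} for this form. If the unit ball of $X=(\R^n,\|\cdot\|)$ is in John's position, there are $\lceil n/2\rceil$ vectors $u_j$ such that for all coefficients $b$,
\begin{equation}\label{DR}
\|b\|_\infty\leq\Big\|\sum b_ju_j\Big\|\leq\Big|\sum b_ju_j\Big|\leq C|b|.
\end{equation}
By the Hahn--Banach theorem, the coordinate functionals extend to $X$ with norm at most $1$.

\medskip\noindent\emph{Talagrand's inequality} \cite{Ta1}. Let $\xi$ have independent coordinates in $[-1,1]$. If $\mathcal C$ is convex and $\PP\{\xi\in\mathcal C\}\geq1/2$, then $\PP\{\mathrm{dist}(\xi,\mathcal C)>u\}\leq2e^{-u^2/16}$. A convex $1$-Lipschitz function of $\xi$ differs from its mean by more than $u$ with probability at most $Ce^{-cu^2}$.

\medskip\noindent\emph{Tails of Rademacher sums.} Call $a$ \emph{$(\sigma,\delta)$-compressible} if $a=a'+a''$ with $\|a'\|_1\leq\sigma$ and $|a''|\leq\delta$. If this fails, then $\|a'\|_1+\tau|a''|\geq\min\{\sigma,\tau\delta\}$ for every decomposition, and Montgomery-Smith's theorem \cite{Mo} gives
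\begin{equation}\label{tail}
\PP\Big\{\Big|\sum\eps_ia_i\Big|\geq c\min\{\sigma,\tau\delta\}\Big\}\geq e^{-C\tau^2}\qquad(\tau\geq1).
\end{equation}

\medskip\noindent\emph{Cubes.} Let $r=r_X(m)\geq1$ be the least Rademacher average of $m$ vectors of norm at least $1$ in $X$. Then
\begin{equation}\label{cube}
\log M\leq\frac{c\log m}{\log(2r)}\quad\Longrightarrow\quad\ell_\infty^M\text{ embeds in $X$ with distortion at most }2.
\end{equation}
Indeed, Alon and Milman \cite{AM} find a copy of $\ell_\infty^p$ with $p\geq\lfloor\sqrt m/(2^7r)\rfloor$ and distortion at most $16r$. By James's argument \cite{Ja}, a copy of $\ell_\infty^{s^2}$ with distortion $\lambda^2$ contains a copy of $\ell_\infty^s$ with distortion at most $\lambda$. Let $i$ be minimal with $2^{2^i}\geq16r$. If $M\geq2$ and $c$ is small, the hypothesis gives $M^{2^i}\leq m^{1/4}\leq p$, and we apply James's argument $i$ times.

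\medskip\noindent\emph{The Marcus--Spielman--Srivastava theorem} \cite[Theorem 1.4]{MSS}. If $(v_i)$ are independent random vectors, each taking finitely many values, with $\sum\E v_iv_i^T=\kappa I$ and $\E|v_i|^2\leq1$, then $\|\sum v_iv_i^T\|_{2\to2}\leq(1+\sqrt\kappa)^2$ with positive probability.

\section{Isomorphic theory}

\subsection{The convex hull with a Euclidean ball}

Let $\|\cdot\|\leq|\cdot|$ be a seminorm on $\R^m$ with dual ball $F\subseteq B_2^m$. For $t\geq1$ put
\[
\|x\|_{(t)}=\max\{\langle f,x\rangle:f\in F,\ |f|\leq1/t\}.
\]
This is the Minkowski functional of the convex hull of the unit ball with $tB_2^m$. It is non-increasing in $t$, and $\|x\|/t\leq\|x\|_{(t)}\leq\min\{\|x\|,|x|/t\}$. The first lemma is the Gaussian form of the argument in \cite{Fr}.

\begin{lemma}\label{gauss}
Suppose that $D_X(N,k)>3\Delta$. If $W:\ell_2^m\to X$ has norm at most $1$, then the seminorm $\|b\|=\|Wb\|$ satisfies $\E\|g\|_{(\Delta)}\leq C\sqrt{kH}/\Delta$.
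\end{lemma}

\begin{proof}
Let $\mu=\E\|g\|_{(\Delta)}$ and let $G$ be a standard Gaussian $m\times N$ matrix. For $a\in\Sigma_k$, the number $\|Ga\|_{(\Delta)}$ is within $\mu/10$ of $\mu$ with probability at least $1-2e^{-c\Delta^2\mu^2}$. If $\Delta\mu>C\sqrt{kH}$, a union bound over a $1/10$-net produces $G$ with $\mu/2\leq\|Ga\|_{(\Delta)}\leq3\mu/2$ on $\Sigma_k$. Then $\mu/2\leq\|WGa\|\leq3\Delta\mu/2$ on $\Sigma_k$, a contradiction.
\end{proof}

The next lemma adapts the averaging of contact functionals in \cite[Lemma 1]{Fr} to arbitrary vectors.

\begin{lemma}\label{average}
Let $\|\cdot\|\leq|\cdot|$ be a seminorm and let $Z_1,\ldots,Z_M$ be independent symmetric random vectors with $\E\|Z_i\|\geq\lambda$. Then $\E\|\sum Z_i\|_{(t)}\geq c\lambda\min\{1,\sqrt M/t\}$.
\end{lemma}

\begin{proof}
Fix vectors $z_i$ with norming functionals $f_i\in F$. Put $x=\sum\eps_iz_i$ and $f=M^{-1}\sum\eps_if_i$. Then $f\in F$, $\E|f|^2\leq1/M$ and $\langle f,x\rangle\leq\max\{1,t|f|\}\|x\|_{(t)}$. The Cauchy--Schwarz and Kahane inequalities give
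\[
\frac1M\sum\|z_i\|=\E\langle f,x\rangle\leq C(1+t^2/M)^{1/2}\,\E\|x\|_{(t)}.
\]
Now take $z_i=Z_i$ and integrate.
\end{proof}

\subsection{A substitute for the cube}

\begin{proposition}\label{structure}
Suppose that $D_X(N,k)>3\Delta$. Every subspace $E\subseteq X$ with $\dim E\geq n/2$ contains vectors $y_1,\ldots,y_m$ of norm at least $1$, with $k\nu^{1/3}\leq m\leq n$, such that
\begin{align}
\Big\|\sum b_jy_j\Big\|&\leq C\big(\|b\|_\infty+|b|/\sqrt L\big)\qquad(b\in\R^m),\label{mixed}\\
\E\Big\|\sum g_jy_j\Big\|&\leq C\Delta\sqrt L.\label{mean}
\end{align}
\end{proposition}

\begin{proof}
Apply (\ref{DR}) to $E$ and rescale. This identifies a subspace of $E$ with $\R^{m_0}$, where $n/4\leq m_0\leq n$, in such a way that $c_1\|b\|_\infty\leq\|b\|\leq|b|$. Let $F$ be the dual ball and let $t=3\sqrt k\geq\Delta$. Lemma \ref{gauss} and (\ref{Delta}) give
\[
\E\|(\eps_j)\|_{(t)}\leq C\,\E\|g\|_{(\Delta)}\leq CL.
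\]

\textbf{Step 1: random selection.} We apply Talagrand's selection argument \cite{Ta2} to $\|\cdot\|_{(t)}$. Put each index in a set $J$ independently with probability $\nu^{-1/2}$. By symmetrization and contraction,
\[
\E\max_{f\in F,\,|f|\leq1/t}\ \sum_{j\in J}|f(j)|\leq\nu^{-1/2}\frac{\sqrt n}{t}+C\,\E\|(\eps_j)\|_{(t)}\leq CL.
\]
By the inequalities of Markov and Chebyshev we can fix $J$ with $|J|\geq k\sqrt\nu/8$ and
\begin{equation}\label{select}
\sum_{j\in J}|f(j)|\leq CL\max\{1,t|f|\}\qquad(f\in F).
\end{equation}

\textbf{Step 2: returning to the original norm.} Let $h=\nu^{1/5}$. For $i=1,\ldots,k$ in turn, set
\[
J_i=\Big\{j\in J:\sum_{l<i}w_l(j)^2\leq1\Big\},
\]
and let $w_i$ maximize $\|w\|$ among vectors supported in $J_i$ with $\|w\|_\infty\leq1$ and $|w|\leq h$. The numbers $\|w_i\|$ are non-increasing, $\sum_iw_i(j)^2\leq2$ for every $j$, and $|J\setminus J_k|\leq kh^2$. Let $f_i\in F$ norm $w_i$ and put $f=k^{-1}\sum\eps_if_i$. Khinchin's inequality, (\ref{select}) and $\E|f|\leq k^{-1/2}$ give
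\[
\|w_k\|\leq\frac1k\sum_i\langle f_i,w_i\rangle\leq\frac{\sqrt2}k\sum_{j\in J}\Big(\sum_if_i(j)^2\Big)^{1/2}\leq C\,\E\sum_{j\in J}|f(j)|\leq C_1L.
\]
Thus $|J_k|\geq k\sqrt\nu/16$, and every $w$ supported in $J_k$ satisfies
\begin{equation}\label{rough}
\|w\|\leq C_1L\max\{\|w\|_\infty,|w|/h\}.
\end{equation}

\textbf{Step 3: blocking.} We remove the factor $L$ by a version of James's argument. Let $p=\lceil L^3\rceil$ and $\lambda_i=2^ic_1$. We construct families $\mathcal Y_i$ of disjointly supported vectors with entries in $\{0,\pm1\}$, with at most $p^i$ nonzero entries, and with norm at least $\lambda_i$. Start with $\mathcal Y_0=\{e_j:j\in J_k\}$.

Given $\mathcal Y_i$, consider signed sums of at most $p$ of its members that have norm at least $2\lambda_i$. Choose a maximal collection of such sums in which no member is used twice. If at least half of $\mathcal Y_i$ is used, call the collection $\mathcal Y_{i+1}$, and note that $|\mathcal Y_{i+1}|\geq|\mathcal Y_i|/(2p)$. Otherwise stop.

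Let $i_0$ be the first index with $\lambda_{i_0}>C_1L$. Then $(2p)^{i_0}\leq\exp(C\log^2L)\leq\nu^{1/10}$. A member of $\mathcal Y_{i_0}$ would violate (\ref{rough}), so the process stops at some $i<i_0$. Let $(z_j)$ be the unused members of $\mathcal Y_i$ and put $y_j=z_j/\lambda_i$. There are at least $k\nu^{2/5}/32$ of these vectors, each has norm at least $1$, and any signed sum of at most $p$ of them has norm at most $2$.

Suppose that $\|b\|_\infty\leq1$ and $|b|\leq\sqrt L$. At most $p$ coordinates of $b$ exceed $1/L$ in modulus, and by convexity they contribute at most $2$ to $\|\sum b_jy_j\|$. The sum $w=\sum b_jz_j$ over the other coordinates has $\|w\|_\infty\leq1/L$ and $|w|\leq\nu^{1/20}\sqrt L\leq h/L$. By (\ref{rough}) it contributes at most $C_1/\lambda_i\leq C$. This proves (\ref{mixed}) by homogeneity.

\textbf{Step 4: the Gaussian mean.} Partition the $y_j$ into $\lceil L\rceil$ groups, each of size at least $k\nu^{1/3}$. Let $\lambda$ be the smallest value of $\E\|\sum g_jy_j\|$ among the groups. By (\ref{mixed}), the map $b\mapsto c\sum b_jy_j$ has norm at most $1$. Lemmas \ref{average} and \ref{gauss} give
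\[
\lambda\min\{1,\sqrt L/\Delta\}\leq C\sqrt{kH}/\Delta.
\]
Hence $\lambda\leq C\max\{\sqrt{kH}/\Delta,\sqrt k\}\leq C\Delta\sqrt L$ by (\ref{Delta}). We keep only the group that attains $\lambda$.
\end{proof}

\subsection{Incompressible vectors}

The following lower bound allows an additional operator $R$. We will use $R$ to deal with compressible vectors.

\begin{lemma}\label{shift}
Let $m\leq n$, and let $R:\ell_2^N\to X$ and $Y:\ell_2^m\to X$ have norm at most $C$. Suppose that any $m'$ of the vectors $Ye_j$ have Rademacher average at least $r\geq1$. Let $\Xi=q^{-1/2}(\Xi_1+\cdots+\Xi_q)$, where the entries of the $m\times N$ matrices $\Xi_l$ are i.i.d., symmetric and in $[-1,1]$. Let $\lambda\geq1/L$ and $0<\beta\leq r\sqrt n$, and let $\mathcal A$ be the set of $a\in\Sigma_k$ such that
\begin{equation}\label{many}
m\,\PP\{|(\Xi a)_1|\geq\lambda\}\geq kL^5m'.
\end{equation}
Then for each set $S$ of $k$ coordinates, with probability at least $1-e^{-ckL^2}$, all $a\in\mathcal A$ supported in $S$ satisfy
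\[
\|Ra+\beta^{-1}Y\Xi a\|\geq c\lambda r/\beta.
\]
\end{lemma}

\begin{proof}
On $\R^N\oplus\R^m$ consider the seminorm $\|(a,b)\|=c\|Ra+Yb\|\leq|(a,b)|$. Put $M=\lceil kL^4\rceil$, $t=\sqrt M$ and $\Phi(a)=\|(\beta a,\Xi a)\|_{(t)}$. It suffices to prove that $\Phi(a)\geq c\lambda r$.

Fix $a\in\mathcal A$. The coordinates of $\Xi a$ are i.i.d. and symmetric, so $\E\Phi(a)\geq\E\|(0,\Xi a)\|_{(t)}$. By (\ref{many}) and Chebyshev's inequality, with probability at least $1/2$ there are $Mm'$ coordinates of modulus at least $\lambda$. Condition on the moduli and divide these coordinates into $M$ groups of size $m'$. By contraction, each group gives a symmetric random vector with expected seminorm at least $c\lambda r$. Discarding the other coordinates does not increase the expectation, so Lemma \ref{average} gives $\E\Phi(a)\geq c_2\lambda r$.

As a function of the entries of $\Xi_1,\ldots,\Xi_q$, the number $\Phi(a)$ is convex and $1/t$-Lipschitz. Talagrand's inequality yields
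\[
\PP\{\Phi(a)\leq c_2\lambda r/2\}\leq Ce^{-ct^2\lambda^2r^2}\leq Ce^{-ckL^2}.
\]
Take the union bound over a $\nu^{-1/2}$-net of $\mathcal A\cap\R^S$, which has at most $e^{CkL}$ points. The entries of $\Xi$ are independent and uniformly subgaussian, so its restriction to $\R^S$ has norm at most $C\sqrt n$ with probability at least $1-2e^{-n}$. On that event, moving $a$ by $\nu^{-1/2}$ within $\R^S$ changes $\Phi(a)$ by at most
\[
(\beta+C\sqrt n)\,\nu^{-1/2}/t\leq Cr/L^2\leq c_2\lambda r/4.
\]
This extends the bound from the net to $\mathcal A\cap\R^S$.
\end{proof}

\begin{proposition}\label{spread}
Suppose that $D_X(N,k)>3\Delta$. Let $E\subseteq X$ have dimension at least $n/2$ and let $R:\ell_2^N\to X$ have norm at most $C$. Let
\[
1\leq r\leq r_X(\lceil\nu^{1/10}\rceil),\qquad1\leq A\leq L,\qquad\frac1L\leq\delta\leq1,\qquad\sigma=\frac{\sqrt k}{Ar\Delta}.
\]
Then there is a linear map $T:\R^N\to X$ such that $T-R$ takes values in $E$, $\|Ta\|\leq C$ on $\Sigma_k$, and $\|Ta\|\geq c\delta/(A\Delta)$ for every $a\in\Sigma_k$ that is not $(\sigma,\delta)$-compressible.
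\end{proposition}

\begin{proof}
Take $(y_j)_1^m$ from Proposition \ref{structure} and let $Ye_j=y_j$. Put $q=\lceil L/\sigma^2\rceil$ and $\beta=\sqrt{qk}$. Since $\sigma^2\leq L$,
\[
Ar\Delta\sqrt L\leq\beta\leq2Ar\Delta\sqrt L\leq r\sqrt n.
\]
Form $\Xi$ as in Lemma \ref{shift} from $q$ matrices of random signs, and set $T=R+\beta^{-1}Y\Xi$.

For the upper bound, fix $a\in\Sigma_k$. Comparison of signs with Gaussians and (\ref{mean}) give $\E\|Y\Xi a\|\leq C_2\beta$. Let $\mathcal C$ be the set of $q$-tuples of matrices with entries in $[-1,1]$ whose normalized sum $\Xi'$ satisfies $\|Y\Xi'a\|\leq2C_2\beta$. This set is convex and has probability at least $1/2$. By Talagrand's inequality, with probability at least $1-e^{-10kL}$ our random tuple is within Euclidean distance $C\sqrt{kL}$ of a point of $\mathcal C$. For that point, $b=(\Xi-\Xi')a$ satisfies
\[
|b|\leq C\sqrt{kL},\qquad\|b\|_\infty\leq2\sqrt q\,\|a\|_1\leq2\beta.
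\]
Now (\ref{mixed}) gives $\|Yb\|\leq C(\beta+\sqrt k)\leq C\beta$. By a net argument, $\|Ta\|\leq C$ on all of $\Sigma_k$ with probability at least $3/4$.

For the lower bound, suppose that $a$ is not $(\sigma,\delta)$-compressible. The variable $(\Xi a)_1$ is a Rademacher sum with coefficient vector $q^{-1/2}(a,\ldots,a)$. This vector is not $(\sqrt q\sigma,\delta)$-compressible, as one sees by averaging a decomposition over the $q$ copies. Apply (\ref{tail}) with $\tau=c\sqrt L$, where $c$ is small. Since $\sqrt q\sigma\geq\sqrt L$, we obtain
\[
\PP\{|(\Xi a)_1|\geq\lambda\}\geq\nu^{-1/10},\qquad\lambda=c\delta\sqrt L\geq1/L.
\]
As $m\geq k\nu^{1/3}$, condition (\ref{many}) holds with $m'=\lceil\nu^{1/10}\rceil$. Apply Lemma \ref{shift} and take the union bound over at most $e^{kL}$ supports. With probability at least $3/4$, all these vectors satisfy $\|Ta\|\geq c\lambda r/\beta\geq c\delta/(A\Delta)$.
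\end{proof}

The parameter $r$ gives a trade-off. If $X$ contains only small cubes, then $r$ may be taken large, and fewer vectors are left for $R$ to handle.

\medskip
\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
We may assume that $D_X(N,k)>3\Delta$. Let $A$ be a large universal constant and put
\[
r=r_X(\lceil\nu^{1/10}\rceil),\qquad\theta=A^2r^2\Delta^4,\qquad K=\lceil k/\theta\rceil.
\]
Let $\alpha(a)$ be the Euclidean norm of the $K$ coordinates of $a$ that are largest in modulus. We claim that there are $R:\ell_2^N\to X$ of norm at most $C$, and at most $n/2$ functionals $f_i$ of norm at most $1$, such that
\begin{equation}\label{mark}
\max_i|f_i(Ra)|\geq\alpha(a)/2\qquad(a\in\R^N).
\end{equation}
For $K=1$ this follows from (\ref{DR}), because $N\leq n/2$. For $K\geq2$, take a $1/2$-net $\{v_1,\ldots,v_M\}$ of $\Sigma_K$. By (\ref{Delta}),
\[
\log M\leq K\log\frac{6eN}K\leq\frac{2k}\theta\big(H+\log(6\theta)\big)\leq\frac{2L}{A^2r^2}+\frac{Ck}{\sqrt\theta}\leq\frac{CL}{Ar}.
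\]
If $A$ is large enough, then $M\leq n/2$ and (\ref{cube}) provides $W:\R^M\to X$ with $\|b\|_\infty\leq\|Wb\|\leq2\|b\|_\infty$. Take $Ra=W(\langle v_i,a\rangle)_{i\leq M}$ and extend the coordinate functionals to $X$. This proves the claim.

Apply Proposition \ref{spread} with $E=\bigcap\ker f_i$ and $\delta=1/2$. It remains to bound $\|Ta\|$ from below when $a\in\Sigma_k$ is $(\sigma,1/2)$-compressible. Let $v$ be obtained from $a$ by deleting its $K$ largest coordinates, and write $\alpha=\alpha(a)$. Then $\|v\|_\infty\leq\alpha/\sqrt K$ and $\sigma\leq\Delta\sqrt K$, so
\[
1-\alpha^2=\langle v,a\rangle\leq\sigma\|v\|_\infty+\tfrac12|v|\leq\Delta\alpha+\tfrac12.
\]
Hence $\alpha\geq1/(4\Delta)$. Since $f_i(Ta)=f_i(Ra)$, inequality (\ref{mark}) gives $\|Ta\|\geq1/(8\Delta)$.
\end{proof}

\section{Grid structures of full dimension}

When $N=n$, the vectors in (\ref{DR}) are too few to give one to each coordinate. We first compress the coordinates with expanders. Related uses of expansion occur in sparse recovery \cite{BGIKS} and in the construction of Euclidean subspaces of $\ell_1^n$ \cite{GLR}. Put $\delta_n=(\log\log n)^{-2}$.

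\begin{lemma}\label{expander}
Let $0<\sigma\leq\sqrt{\log(en)}$. In each of the following cases there is a matrix $\Lambda$ with $n$ columns, at most $n/5$ rows and $\|\Lambda\|_{2\to2}\leq2$ that has the stated property.

(a) For $n\geq C$: every $(\sigma,\delta_n)$-compressible unit vector satisfies $\|\Lambda a\|_\infty\geq c/\sigma$.

(b) For $0<\eta\leq1$ and $n\geq C_\eta$: every $(\sigma,\delta(\eta))$-compressible unit vector satisfies $\|\Lambda a\|_\infty\geq c_\eta(\log n)^{-1/2-\eta/4}$, where $\delta(\eta)>0$ depends only on $\eta$.
\end{lemma}

\begin{proof}
\textbf{The construction.} Let $4\leq d\leq p\leq n^{1/10}$. We claim that there are $d$ partitions of $\{1,\ldots,n\}$, each into $\lceil n/p\rceil$ cells of size at most $p$, such that every set of $u\leq n^{1/10}$ points meets at least $(d-2)u$ cells in total. Apply independent random permutations to one fixed partition, and reveal the $du$ positions of a given set one at a time. Each falls in a cell that has already been met with conditional probability at most $2up/n$. The probability that some set fails is therefore at most
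\[
\sum_{1\leq u\leq n^{1/10}}n^u\binom{du}{2u}\Big(\frac{2up}n\Big)^{2u}\leq\sum_{u\geq1}(e^2n^{-2/5})^u<1.
\]

Choose such partitions for finitely many pairs $(d_j,p_j)$ with $\kappa=\sum d_j/p_j\leq1/10$. Let $B_j$ have one row for each cell belonging to the $j$th pair, with independent signs on that cell and zeros elsewhere. Stack the matrices $p_j^{-1/2}B_j$ to form $\Lambda$. It has at most $n/5$ rows, each of length at most $1$, and $\E\Lambda^T\Lambda=\kappa I$. By the Marcus--Spielman--Srivastava theorem we can fix the signs so that $\|\Lambda\|_{2\to2}\leq2$.

\textbf{A decomposition.} Let $a=a'+a''$, where $a'$ is supported in a set $S$ with $|S|\leq n^{1/10}$. For each $j$ we can write $a'=z_1+z_2+z_3$, with all three vectors supported in $S$ and
\begin{equation}\label{split}
\|z_1\|_\infty\leq\sqrt{p_j}\,\|\Lambda a\|_\infty,\qquad\|z_2\|_1\leq\frac4{d_j}\|a'\|_1,\qquad|z_3|\leq3\sqrt{\frac{p_j}{d_j}}\,|a''|.
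\end{equation}
Indeed, Hall's theorem assigns to each $i\in S$ a collection of $d_j-2$ cells containing $i$, with no cell assigned twice. On $\R^S$ we thus have $B_j=B'+B''$, where the columns of $B'$ have disjoint supports of size $d_j-2$ and each column of $B''$ has two nonzero entries. The left inverse $P=(B')^T/(d_j-2)$ of $B'$ has norms $1$, $(d_j-2)^{-1}$ and $(d_j-2)^{-1/2}$ with respect to $\ell_\infty$, $\ell_1$ and $\ell_2$. So (\ref{split}) follows from
\[
a'=PB_ja-PB''a'-PB_ja''.
\]

Now let $a$ be a $(\sigma,\delta)$-compressible unit vector, with $\delta$ as in (a) or (b). Move all but the $s=\lceil\sigma^2/\delta^2\rceil$ largest coordinates of $a'$ into $a''$. Then $\|a'\|_1\leq\sigma$, $|a''|\leq2\delta$, and $a'$ has at most $s\leq n^{1/10}$ nonzero coordinates.

\textbf{Case (a).} Take $d_j=4^j$ and $p_j=20j^24^j$ for $1\leq j\leq J=\lceil2\log\log n\rceil$. Suppose that $\|\Lambda a\|_\infty\leq c_3/\sigma$, where $c_3$ is small. Put $\lambda_j=2c_3\sqrt{20}\,j2^j/\sigma$. For large $n$ we have $\lambda_{J+1}>2\geq\|a'\|_\infty$. Let $w_j$ be the part of $a'$ whose coordinates have modulus in $[\lambda_j,\lambda_{j+1})$. By (\ref{split}),
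\[
|w_j|^2=\langle w_j,a'\rangle\leq\frac{\lambda_j}2\|w_j\|_1+\frac{4\lambda_{j+1}\sigma}{d_j}+Cj\delta_n|w_j|.
\]
Since $\lambda_j\|w_j\|_1\leq|w_j|^2$, it follows that $|w_j|^2\leq Cc_3j2^{-j}+Cj^2\delta_n^2$. The coordinates below $\lambda_1$ contribute at most $\lambda_1\sigma$ to $|a'|^2$. Therefore $|a'|^2\leq Cc_3+CJ^3\delta_n^2<1/4$, which contradicts $|a'|\geq1-2\delta_n$.

\textbf{Case (b).} Use the single pair $d=\lceil(\log n)^{\eta/2}\rceil$, $p=10d$. Put $i=\lceil4/\eta\rceil$ and $\delta(\eta)=11^{-i}/4$. Apply (\ref{split}) $i$ times, each time replacing $(a',a'')$ by $(z_2,a''+z_1+z_3)$. At the end,
\[
\|a'\|_1\leq\sigma(4/d)^i\leq\tfrac14,\qquad|a''|\leq11^i\big(2\delta(\eta)+\sqrt{sp}\,\|\Lambda a\|_\infty\big).
\]
Since $|a|=1$, we get $\sqrt{sp}\,\|\Lambda a\|_\infty\geq11^{-i}/4$. Finally, $sp\leq C_\eta(\log n)^{1+\eta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bases}]
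Here $N=n$ and $H=L$. Put the unit ball of $X$ in John's position and take $(u_j)$ from (\ref{DR}). Given a matrix $\Lambda$ from Lemma \ref{expander}, set $Ra=\sum_j(\Lambda a)_ju_j$, so that $\|Ra\|\leq|Ra|\leq C|a|$. Let $f_j$ be the extended coordinate functionals of the at most $n/5$ vectors used by $R$.

\textbf{Case 1: $k\geq(\log n)^{2+\eta}$.} We may assume that $D_X(n,k)>3\Delta$. Let $\sigma=\sqrt k/\Delta\leq\sqrt L$ and use Lemma \ref{expander}(b). Apply Proposition \ref{spread} with $E=\bigcap\ker f_j$, $A=r=1$ and $\delta=\delta(\eta)$. This gives the upper bound on $\Sigma_k$, and the lower bound $c_\eta/\Delta$ for incompressible vectors. For compressible vectors,
\[
\|Ta\|\geq\|\Lambda a\|_\infty\geq c_\eta(\log n)^{-1/2-\eta/4}\geq c_\eta/\Delta.
\]

\textbf{Case 2: $k\leq(\log n)^3$, with the factor $(\log\log n)^2$.} Argue in the same way with Lemma \ref{expander}(a) and $\delta=\delta_n\geq1/L$. Incompressible vectors satisfy $\|Ta\|\geq c\delta_n/\Delta$. Compressible vectors satisfy $\|Ta\|\geq c/\sigma\geq c/\Delta$, since $\Delta^2\geq\sqrt k$. Together with Case 1 for $\eta=1$, this proves the last assertion of the theorem.

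\textbf{Case 3: $k\leq(\log n)^{2-\eta}$.} Now $L\geq\frac12\log n$. If $\E\|g\|\geq C\sqrt{kL}$, then concentration on the sphere and a net argument show that some orthonormal basis has $k$-distortion at most $3$. We therefore assume that
\begin{equation}\label{small}
\E\|g\|\leq C\sqrt{kL}.
\end{equation}
At least $n/4$ of the $u_j$ are not used by $R$. Let $\psi(m)$ be the least Rademacher average of $m$ of these. By (\ref{DR}) and (\ref{small}), $1\leq\psi(m)\leq C\,\E\|g\|\leq L^2$. Put $Q=\lfloor\exp(L/(20\log L))\rfloor$. Since $2^{4\log L}>L^2$, there is an integer $0\leq i\leq4\log L$ with $\psi(Q^{i+1})\leq2\psi(Q^i)$. Set
\[
m'=Q^i,\qquad m=Q^{i+1}\leq2n^{1/4},\qquad r=\psi(m'),\qquad\beta=r\sqrt k,
\]
and let $Y$ send the standard basis of $\R^m$ to $m$ vectors that attain $\psi(m)$.

Let $\sigma=k^{1/4}$ and use Lemma \ref{expander}(a). Let $\Xi$ be an $m\times n$ matrix of random signs. If $a\in\Sigma_k$ is not $(\sigma,\delta_n)$-compressible, then (\ref{tail}) with $\tau=\sigma/\delta_n$ gives
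\begin{equation}\label{Qtail}
\PP\{|(\Xi a)_1|\geq c\sigma\}\geq Q^{-1/2},
\end{equation}
because $C\sqrt k(\log\log n)^4\leq\frac12\log Q$ for $n\geq C_\eta$. Since $Q^{1/2}\geq kL^5$, condition (\ref{many}) holds with $\lambda=c\sigma$.

Now condition each column $\xi$ of $\Xi$ on the event $\|Y\xi\|\leq4r$, which has probability at least $1/2$. The columns remain independent. The event in Lemma \ref{shift} depends on only $k$ columns, so its probability of failure becomes at most $2^ke^{-ckL^2}$. Take the union bound over the supports. With probability at least $3/4$, the map $T=R+\beta^{-1}Y\Xi$ satisfies $\|Ta\|\geq c\sigma r/\beta=ck^{-1/4}$ for all incompressible $a\in\Sigma_k$.

For compressible $a$, (\ref{DR}) gives $\|Ta\|\geq\|\Lambda a\|_\infty\geq ck^{-1/4}$. Also $\|Y\Xi a\|\leq4r\|a\|_1\leq4\beta$ on $\Sigma_k$. Hence
\begin{equation}\label{quarter}
ck^{-1/4}\leq\|Ta\|\leq C\qquad(a\in\Sigma_k),
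\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orth}(a)]
We may again assume (\ref{small}). Repeat Case 3, but let each entry of $\Xi$ be a random sign with probability $\rho=L^{-4}$ and zero otherwise. Only (\ref{Qtail}) needs a new proof. Let $p=\lceil k^{3/4}/\delta_n\rceil$. If the $p$ largest moduli of the coordinates of $a\in\Sigma_k$ have sum at most $\sigma$, then the remaining part of $a$ has length at most $\sqrt k\sigma/p\leq\delta_n$, and $a$ is compressible. An incompressible $a$ therefore satisfies
\[
\PP\{(\Xi a)_1\geq\sigma\}\geq\tfrac12(\rho/2)^p\geq Q^{-1/2},
\]
where we used $k\leq\log n$. So (\ref{quarter}) holds with probability at least $3/4$.

After the conditioning, $\E\Xi\Xi^T\preceq2\rho nI$. Since the columns are independent, $\E\|\Xi\Xi^T-\E\Xi\Xi^T\|_{HS}^2\leq nm^2\leq4n^{3/2}$. We can thus fix $T$ satisfying (\ref{quarter}) and
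\[
\|T\|_{2\to2}\leq\gamma:=C\sqrt{\rho n},\qquad\mathrm{rank}\,T\leq n/5+m\leq n/2.
\]

We now approximate $T/\gamma$ on $\Sigma_k$ by an orthogonal matrix. Let $V=(\ker T)^\perp$ and let $V'$ be the range of $T$. By the singular value decomposition and the bound on the rank, there is $W\in O(n)$ with $P_{V'}WP_V=T/\gamma$, where $P_V$ is the orthogonal projection onto $V$. Let $O$ and $O'$ be independent and uniformly distributed among the orthogonal maps that fix $V$, respectively $V'$, pointwise. For $U=O'WO$ we have
\[
Ua-Ta/\gamma=P_{V'}WOP_{V^\perp}a+O'P_{(V')^\perp}WOa.
\]
Fix a unit vector $a$. Each term on the right is the image, under a Euclidean contraction, of a uniform point on the unit sphere of a space of dimension at least $n/2$; for the second term we condition on $O$. Its expected norm in $X$ is at most $C\,\E\|g\|/\sqrt n$. By (\ref{small}) and concentration, both terms have norm at most $C\sqrt{kL/n}$ with probability at least $1-e^{-10kL}$. A net argument now gives $U\in O(n)$ with
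\[
\|\gamma Ua-Ta\|\leq C\sqrt{\rho kL}\leq C/L\qquad(a\in\Sigma_k).
\]
For large $n$ this is less than half of the lower bound in (\ref{quarter}), so $(Ue_i)_1^n$ is the required basis.
\end{proof}

\section{Remaining proofs}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Every $k$-dimensional subspace of $\ell_\infty^n$ has distance at least $c\sqrt{k/L}$ to $\ell_2^k$ \cite{CP,Gl}. This accounts for the last term of $\Delta$. If $k\geq\sqrt n$ then $L^2\leq Ck$, and that term dominates up to a constant. Put $K=L/H\geq1$. It remains to prove the bound $c(k/K)^{1/4}$ when $k<\sqrt n$ and $k\geq100K$. In this range $\log(2n)\leq2L$.

Let $T$ be an $n\times N$ matrix with $\max_{\Sigma_k}\|Ta\|_\infty=1$. Let $v_j$ be the part of the $j$th row formed by its $k$ entries of largest modulus. Then $|v_j|\leq1$, and the other entries have modulus at most $k^{-1/2}$. Put $s=\sqrt{kK}$, so that $10\leq s\leq k/10$. Let $\xi\in\R^N$ have independent coordinates, each a random sign with probability $s/N$ and zero otherwise. Since $\E\exp(H\xi_i^2)\leq1+e$, each $\langle v_j,\xi\rangle$ is subgaussian with constant $C/\sqrt H$. Hence
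\[
\E\max_j|\langle v_j,\xi\rangle|\leq C\sqrt{\log(2n)/H}\leq C\sqrt K.
\]
By the inequalities of Markov and Chebyshev, some realization of $\xi$ has between $s/2$ and $2s$ nonzero coordinates and satisfies
\[
\|T\xi\|_\infty\leq C\sqrt K+2s/\sqrt k\leq C\sqrt K.
\]
Then $a=\xi/|\xi|$ belongs to $\Sigma_k$ and $\|Ta\|_\infty\leq C\sqrt{K/s}=C(K/k)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orth}(b)]
We may assume that $n$ is large. Divide the coordinates into blocks of size $d=\lfloor\frac1{20}\log n\rfloor$, allowing one smaller block. Let $\|x\|$ be the largest Euclidean norm of a block of $x$. The unit ball lies between $B_2^n$ and $B_\infty^n$, so it is in John's position. Let $\mathcal F$ be a union of $1/2$-nets of the unit spheres of the blocks, each with at most $6^d\leq n/k$ points. Then $|\mathcal F|\leq n^2$ and $\|x\|\leq2\max_{f\in\mathcal F}\langle f,x\rangle$.

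Let $U\in O(n)$ and $B=\max_{\Sigma_k}\|Ua\|$. For $f\in\mathcal F$, let $I_f$ index the $k$ coordinates of $U^Tf$ of largest modulus. These coordinates have Euclidean norm at most $B$, and the others have modulus at most $B/\sqrt k$. If $P$ is the projection onto a block of size $d$, then
\[
d=\sum_i|PUe_i|^2\leq4\big(nB^2/k+6^dB^2\big)\leq8nB^2/k.
\]
Thus $B\geq c\sqrt{(k\log n)/n}$.

Let $\xi$ have independent coordinates, each a random sign with probability $k/(2n)$ and zero otherwise. The probability that its support meets some $I_f$ in five or more points is at most $n^2(k^2/n)^5\leq n^{-1/2}$. Apply Bernstein's inequality to the coordinates outside $I_f$ and take the union bound over $\mathcal F$. With probability tending to $1$, the vector $\xi$ has between $k/4$ and $k$ nonzero coordinates and
\[
\|U\xi\|\leq C\Big(B+\sqrt{\frac{k\log n}n}+\frac{B\log n}{\sqrt k}\Big)\leq CB.
\]
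The vector $a=\xi/|\xi|\in\Sigma_k$ then satisfies $\|Ua\|\leq CB/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cotype}]
The case of nontrivial cotype is \cite[Theorem 7]{Fr}. Otherwise the Maurey--Pisier theorem \cite{MP} shows that $X$ contains a $2$-isomorphic copy of every $\ell_\infty^n$, and Theorem \ref{main} gives $d_k(X)\geq ck^{1/4}$. The upper bound follows from Theorem \ref{orth}(a).
\end{proof}

\end{document}
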